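\documentclass[prd,nofootinbib,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\order}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\jh}{\hat{\jmath}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{W pair production at high transverse momenta beyond NNLO:\\
two-loop WW+jet amplitudes from W\boldmath{$\gamma$}+jet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The high transverse momentum tails of W$^+$W$^-$ production are dominated by
events with hard jets. Improving on their NNLO description requires the two-loop
QCD amplitudes for WW+jet, which have two external masses and have not been
computed. We show that at high transverse momentum these amplitudes follow from
the known ones for W$\gamma$+jet and for a single vector boson plus jet. We
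derive an identity, valid at any loop order and for any number of colours, whose
remainder is suppressed by $m_W/p_T$ of the harder boson, up to logarithms. The
suppression is uniform in the momentum of the other boson, which may be hard,
soft or collinear. Leptonic decays, all polarizations and off-shell effects are
included. With published input, the identity gives the planar two-loop
amplitudes for WW+jet at leading power. In that approximation it completes the
ingredients for WW+jet at NNLO, and for the N$^3$LO tails of the lepton $p_T$,
missing energy and $H_T$ distributions up to a constant term with Born
kinematics. Our results are analytic, and no cross sections are evaluated.
\end{abstract}

\maketitle

%-----------------------------------------------------------------------------
\section{Introduction}

The process
\begin{equation}
pp\to W^+W^-+X\to \ell^+\nu_\ell\,\ell'^-\bar\nu_{\ell'}+X
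\end{equation}
probes the triple gauge couplings and is a background to many searches with
leptons and missing energy. In both roles, much of the interest lies in the
tails of distributions, at transverse momenta well above the W mass.

QCD corrections in these tails are very large. Once a jet is allowed, one boson
can recoil against it while the other is soft or collinear. This gives terms of
relative size $\as\ln^2(p_T^2/m_W^2)$, known as giant
K-factors~\cite{Rubin,Baglio}. Campanario, Rauch and Sapeta~\cite{CRS} merged
NLO calculations of WW and WW+jet with the LoopSim method~\cite{Rubin}. They
thereby obtained the NNLO distribution of an observable $X$ up to an error of
order $\as^2\,d\sigma^{\rm LO}/dX$. The corrections beyond NLO reached 20\% for
the transverse momentum of the hardest lepton, 30\% for the missing transverse
energy and a factor of two for the effective mass $H_T$.

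The exact NNLO corrections have since been computed~\cite{NNLO} and combined
with NLO electroweak corrections~\cite{MatrixEW}. The gluon-fusion channel is
known at NLO~\cite{ggNLO}. Jet-veto logarithms have been resummed for this
process at partial N$^3$LL accuracy~\cite{CENS}, and the three-loop anomalous
dimension that completes N$^3$LL has recently been obtained~\cite{Abreu}.

None of this raises the accuracy of the WW+jet contribution, which is still
NLO~\cite{WWj}, as in Ref.~\cite{CRS}. The tree and one-loop ingredients of the
next order are available~\cite{WWjj,OpenLoops}. The obstacle is the two-loop
five-point amplitude with two massive legs. Its planar master integrals are
known~\cite{twomass}, but to our knowledge the amplitude is not, even at leading
colour.

In related processes, NNLO predictions have been obtained by approximating only
the two-loop finite remainder, with a soft W boson in $t\bar tW$~\cite{ttW} and
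a soft photon in WW$\gamma$~\cite{WWA}. A soft approximation does not become
exact at leading power in the tails of WW production. The second boson
contributes at leading power whether it is soft, collinear or hard, and in the
first two cases its mass matters.

In this article we obtain an approximation that covers all these configurations
with a power-suppressed error. The starting point is kinematic. In an event with
one final-state parton, the boson with the larger transverse momentum is always
at a wide angle to every parton. Its mass can therefore be removed from the QCD
loops, while that of the other boson is kept. The resulting one-mass amplitudes
are the coefficients of the quark charges in W$\gamma$+jet production, which
Badger, Hartanto, Kry\'s and Zoia computed at two loops in the leading-colour
approximation~\cite{Badger}.

We combine this observation with three established tools. Longitudinal
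polarizations are treated with Ward identities, as in the Goldstone equivalence
theorem and its exact reformulations~\cite{GET}. The boson is put on the light
cone with a momentum map of the Catani--Seymour type~\cite{CS}. The error is
estimated with infrared power counting~\cite{power}.

Section~\ref{sec:framework} introduces the amplitudes and the published results
on which we rely. Section~\ref{sec:setup} defines the limit and the momentum
map. In section~\ref{sec:results} we derive the main result,
Eqs.~(\ref{eq:master}) and~(\ref{eq:bound}), check its limits and work out its
consequences for cross sections. Section~\ref{sec:concl} summarizes what has
been achieved and what remains open.

%-----------------------------------------------------------------------------
\section{Theoretical Framework}
\label{sec:framework}

We consider
\begin{equation}
a(p_a)+b(p_b)\to W_1(k_1)+W_2(k_2)+c(p_c)\,,
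\label{eq:process}
\end{equation}
where the three partons are any crossing of $q\bar qg$. We work at lowest order
in the electroweak couplings, with massless quark doublets and no quark mixing.
The bosons may be off shell. They decay to massless leptons of different
flavour through the currents $j_i^\mu=\bar u\gamma^\mu P_Lv$, which satisfy
$j_i\cdot k_i=0$. We write $s_{12}=(k_1+k_2)^2$.

Diagrams in which electroweak bosons couple to a closed quark loop form a
separately gauge-invariant set. We leave them aside until the end of
section~\ref{sec:results}. In all other diagrams the bosons couple to the open
quark line. Chirality is conserved along that line, so $\gamma_5$ can be replaced
by its eigenvalue.

All QCD corrections are then contained in three objects. The current $J^\rho$ is
the sum of diagrams with one vertex $\gamma^\rho$ on the open line, carrying away
momentum $k_1+k_2$. It is the amplitude for a single vector boson plus jet. The
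tensors $T_\pm^{\mu\nu}$ are the sums of diagrams with a vertex $\gamma^\mu$ for
$k_1$ and a vertex $\gamma^\nu$ for $k_2$. Following the fermion arrow, $k_1$ is
emitted first in $T_+$ and last in $T_-$. We normalize them so that the extra
vertex comes with an extra propagator $S(p)=1/\sla p$. Each ordering is a matrix
element of two colour-singlet flavour-changing currents, and is therefore gauge
invariant in QCD.

These objects obey the Ward identities
\begin{equation}
k_{1\mu}T_\tau^{\mu\nu}=-\tau J^\nu\,,\qquad
T_\tau^{\mu\nu}k_{2\nu}=\tau J^\mu\,,\qquad
(k_1+k_2)\cdot J=0\,,\qquad \tau=\pm1\,.
\label{eq:ward}
\end{equation}
To fix the signs, take a diagram for $J^\nu$. Let $l_0,\dots,l_n$ be the momenta
along the quark line from its beginning to the current vertex. Inserting the
vertex for $k_1$ in each of these segments, at fixed gluon momenta, generates the
diagrams of $T_+$. After contraction with $k_{1\mu}$ we use
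\begin{equation}
S(l_m-k_1)\,\sla k_1\,S(l_m)=S(l_m-k_1)-S(l_m)\,,\qquad
S(l_0-k_1)\,\sla k_1\,u(l_0)=-u(l_0)\,.
\end{equation}
The sum over insertions telescopes to minus the original diagram. The same
argument at the other end of the line gives a plus sign, and the remaining
identities follow in the same way. With the usual LSZ treatment of the external
legs, this holds at every loop order in dimensional regularization.

For the triple gauge vertex we define
\begin{equation}
\Gamma^\rho(v,w)=(v\cdot w)\,(k_1-k_2)^\rho+v\cdot(k_1+2k_2)\,w^\rho
-w\cdot(2k_1+k_2)\,v^\rho\,.
\end{equation}
Let $\doteq$ denote equality up to multiples of $k_1+k_2$, which vanish when
contracted with $J$. Direct substitution gives
\begin{equation}
\Gamma(k_1,w)\doteq(s_{12}-k_2^2)\,w+(w\cdot k_2)\,k_2\,,\qquad
\Gamma(v,k_2)\doteq-(s_{12}-k_1^2)\,v+(v\cdot k_1)\,k_2\,.
\label{eq:wardG}
\end{equation}

Let $\eta=\pm1$ be the charge of $W_1$, and let $e_q$ and $I_3$ be the charge and
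weak isospin of the external quark flavour. An up-type line emits the W$^+$ first
and a down-type line emits the W$^-$ first, so the ordering is $\tau=2\eta I_3$.
After removing a factor $g^2/2$, the two W propagators and the lepton couplings,
the amplitude for the process~(\ref{eq:process}) is
\begin{equation}
\cM=j_1\cdot T_\tau\cdot j_2+J\cdot\cE\,,\qquad
\cE=\chi\,\Gamma(j_1,j_2)+\cE_{\rm sr}\,,\qquad
\chi=2\eta\left[\frac{e_q\sin^2\theta_W}{s_{12}}
+\frac{I_3-e_q\sin^2\theta_W}{s_{12}-m_Z^2}\right].
\label{eq:M}
\end{equation}
Here $\cE$ is the tree-level electroweak current for $\gamma^*/Z^*$ to decay to
four leptons. Its single-resonant part $\cE_{\rm sr}$ will not be approximated,
so its form is not needed. Right-handed quarks are included by setting $\tau=0$
and $T_0=0$.

The same tensors describe $u\to d\,W^+\gamma$ with an additional gluon. Let the
photon have momentum $k_1$, with $k_1^2=0$, and polarization vector
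$\varepsilon$. Emission from the up quark gives $T_+$ and emission from the down
quark gives $T_-$. The combinations
\begin{equation}
\cA_\tau(\varepsilon,j_2)=\varepsilon\cdot T_\tau\cdot j_2
+\tau\,\frac{J\cdot\Gamma(\varepsilon,j_2)}{2k_1\cdot k_2}
\label{eq:A}
\end{equation}
vanish for $\varepsilon=k_1$, by Eqs.~(\ref{eq:ward}) and~(\ref{eq:wardG}). They
are the gauge-invariant coefficients of the two quark charges.

Our first input is the calculation of Ref.~\cite{Badger}, which keeps these
coefficients separate. In the notation of its Eq.~(2.6), and up to a common
normalization fixed at tree level,
\begin{equation}
\cA_+=A_{6,u}+\frac{A_{6,W}}{s_{156}-s_{56}}\,,\qquad
\cA_-=A_{6,d}-\frac{A_{6,W}}{s_{156}-s_{56}}\,,
\label{eq:dict}
\end{equation}
with $s_{156}-s_{56}=2k_1\cdot k_2$. The current $J^\rho$ corresponds to its
$A_4^\rho$. That paper provides the two-loop finite remainders of all these
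quantities analytically, for the colour factors $N_c^2$, $N_cn_f$ and $n_f^2$,
with exact dependence on $k_2^2$. The current is also known in full
colour~\cite{Vjet}.

For three partons, the infrared poles are removed by a scalar factor that depends
only on the parton momenta~\cite{Catani}. This factor is common to $J$ and
$T_\pm$. Equations~(\ref{eq:ward}), (\ref{eq:M}) and~(\ref{eq:A}) therefore hold
for the finite remainders as well.

Our second input is the standard power counting for wide-angle
scattering~\cite{power}, which we use in the following form. At fixed order in
$\as$ and in the dimensional regulator, an amplitude with hard scale $Q$ is a sum
over regions. In each region every line is hard, soft, or collinear to an
energetic external particle, and each subgraph can be Taylor expanded in the
momentum components that are small on its own scale. For physical polarizations,
the leading power requires that each collinear subgraph be joined to the hard one
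by a single physical line, besides scalar-polarized gluons. Suppose that a
collinear subgraph with virtuality $m^2$ has a second physical line entering the
hard subgraph, or has a soft quark attached to it. The region is then suppressed
by at least $m/Q$, up to logarithms.

%-----------------------------------------------------------------------------
\section{Calculational setup}
\label{sec:setup}

At each phase-space point we call $W_1$ the boson with the larger transverse
momentum, and we define
\begin{equation}
Q=k_{T,1}\ge k_{T,2}\,,\qquad M^2=\max(k_1^2,k_2^2)\,,\qquad \lambda=M/Q\,.
\end{equation}
Both virtualities are of order $m_W^2$. The parton forms a jet, with
$p_{T,c}>p_T^{\rm cut}$. We count $p_T^{\rm cut}$, typically 30~GeV, as being of
order $M$. The limit is $\lambda\to0$ with $\hat s/Q^2$ bounded, where
$\hat s=(p_a+p_b)^2$. The latter condition is automatic when $Q$ is a fixed
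fraction of the collider energy. No further condition is placed on $k_2$.
Energies and angles refer to the partonic centre-of-mass frame. The symbol
$\lesssim$ means an inequality up to constants and logarithms of ratios of
kinematic scales.

We first show that $W_1$ is isolated. Transverse momentum conservation and
$k_{T,2}\le k_{T,1}$ give
\begin{equation}
2\,\vec k_{T,1}\cdot\vec p_{T,c}=k_{T,2}^2-k_{T,1}^2-p_{T,c}^2<0\,.
\end{equation}
The cosine of the angle between $\vec k_1$ and $\vec p_c$ is therefore at most
$|k_{1,z}|/|\vec k_1|$, and the same is true for the two beams. Since
$|\vec k_1|\le\sqrt{\hat s}/2$, we find
\begin{equation}
\cos\theta_{1i}\le\sqrt{1-4Q^2/\hat s}\quad (i=a,b,c)\,,\qquad\qquad
2k_1\cdot p_c\ge2Q\,p_{T,c}\,.
\label{eq:iso}
\end{equation}
Moreover $Q\le k_{T,2}+p_{T,c}$, so at least one of $W_2$ and the parton has a
transverse momentum of $Q/2$ or more.

Every event thus consists of a wide-angle scattering and at most one soft or
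collinear emission. The transverse scale of that emission is
\begin{equation}
\kappa=\min\Big\{Q\,,\ p_{T,c}\,,\
\min_{i=a,b,c,1}\sqrt{k_2^2+\min(E_2,E_i)^2\,\theta_{2i}^2}\,\Big\}\,.
\end{equation}
By soft and collinear factorization, the leading power of a five-point amplitude
with unit polarization vectors is $1/\kappa$. Because $j_i\cdot j_i^*=-2k_i^2$,
the leading power of $\cM$ is $M^2/\kappa$.

We put $W_1$ on the light cone with the map
\begin{equation}
\tilde k_1=k_1-\delta\,p_a\,,\qquad \tilde p_a=(1-\delta)\,p_a\,,\qquad
\delta=\frac{k_1^2}{2k_1\cdot p_a}\,,
\label{eq:map}
\end{equation}
leaving $p_b$, $p_c$ and the decay products of $W_2$ unchanged. The map conserves
momentum, gives $\tilde k_1^2=0$ and preserves all transverse momenta. Quantities
evaluated at the mapped point carry a tilde. The phase of the wave function of
parton $a$ is taken to be the same at both points.

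Let $z_i=k_i\cdot p_b/p_a\cdot p_b$ and $m_{T,i}^2=k_i^2+k_{T,i}^2$. Then
$z_1+z_2\le1$ and $2k_i\cdot p_a=m_{T,i}^2/z_i$, so that
\begin{equation}
\delta=z_1\,\frac{k_1^2}{m_{T,1}^2}\le z_1\lambda^2\,,\qquad
|(p_a-k_2)^2|\ge(1-z_2)\,2p_a\cdot k_2\ge z_1\,2p_a\cdot k_2\,.
\label{eq:delta}
\end{equation}
In particular $\delta<1$, and the mapped point is a physical W$\gamma$+jet
configuration. In the same way $2k_1\cdot p_b\ge m_{T,1}^2$, and hence
$|(p_b-k_1)^2|\ge Q^2$. Table~\ref{tab:map} lists the resulting changes of all
two-particle invariants. Only the last two, both of which involve $k_1$, can
change by more than a relative amount $\order{\lambda^2}$.

\begin{table}
\begin{tabular}{l|l|l}
invariant & change & relative size\\\hline
$(p_a-k_1)^2,\ (p_b-k_2)^2,\ (p_b-p_c)^2,\ (k_2+p_c)^2$ & $0$ & $0$\\[0.5ex]
$(p_a+p_b)^2,\ (p_a-p_c)^2$ & factor $1-\delta$ & $\le\lambda^2$\\[0.5ex]
$(p_a-k_2)^2$ & $2\delta\,p_a\cdot k_2$ & $\le\lambda^2$\\[0.5ex]
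$(p_b-k_1)^2$ & $\delta\,\hat s-k_1^2$ & $\order{\lambda^2}$\\[0.5ex]
$(k_1+p_c)^2$ & $-k_1^2-2\delta\,p_a\cdot p_c$ & $\order{M^2/(Q\,p_{T,c})}$\\[0.5ex]
$s_{12}$ & $-k_1^2-2\delta\,p_a\cdot k_2$ & $\order{M^2/s_{12}}$
\end{tabular}
\caption{Effect of the map~(\ref{eq:map}) on the ten two-particle invariants.
The bounds follow from Eqs.~(\ref{eq:iso}) and~(\ref{eq:delta}).}
\label{tab:map}
\end{table}

The lepton currents have components as large as the boson energies, and these
must be separated before anything is approximated. We write
\begin{align}
j_1&=j_\perp+c_1\,(k_1-2\delta\,p_a)\,, &
c_1&=\frac{j_1\cdot p_a}{k_1\cdot p_a}\,,\nonumber\\
j_2&=\jh+c_2\,k_2\,, &
c_2&=\frac{j_2\cdot(p_a+p_b)}{k_2\cdot(p_a+p_b)}\,.
\label{eq:split}
\end{align}
By construction $j_\perp\cdot p_a=j_\perp\cdot k_1=0$. Hence also
$j_\perp\cdot\tilde k_1=0$, and $j_\perp$ is a valid polarization vector for a
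photon of momentum $\tilde k_1$.

For lepton momenta $l,l'$ and a light-like momentum $p$ we have
$|j\cdot p|^2=4(l\cdot p)(l'\cdot p)\le(k\cdot p)^2$. It follows that
$|c_1|\le1$ and $|c_2|\le1$. The norms of the remaining vectors are
\begin{equation}
-j_\perp\cdot j_\perp^*=(2-|c_1|^2)\,k_1^2\,,\qquad
-\jh\cdot\jh^{\,*}=(2-|c_2|^2)\,k_2^2\,.
\end{equation}
The vector $\jh$ has no time component, so all its components are $\order{M}$.
The vector $j_\perp$ consists of a part transverse to the beam, of length
$\order{M}$, and a multiple of $p_a$. The condition $j_\perp\cdot k_1=0$, with
$2k_1\cdot p_a\ge Q^2$, makes the second part $\order{M}$ as well. Finally,
$\jh\cdot k_2=-c_2k_2^2$ does not grow with the energy of $W_2$. In the power
counting, $j_\perp$ and $\jh$ therefore act as physical polarization vectors of
length $\order{M}$.

%-----------------------------------------------------------------------------
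\section{Analytic Results}
\label{sec:results}

Our main result is the identity
\begin{equation}
\cM=\tilde\cA_\tau(j_\perp,j_2)
-\tau\,\tilde J\cdot\left[\frac{\tilde\Gamma(j_\perp,j_2)}{2\tilde k_1\cdot k_2}
+c_2\,j_\perp\right]
+J\cdot\Big[\cE+\tau\,(c_2\,j_1-c_1\,\jh)\Big]+\cR\,,
\label{eq:master}
\end{equation}
together with the estimate
\begin{equation}
|\cR|\lesssim\frac{M}{Q}\,\frac{M^2}{\kappa}\,.
\label{eq:bound}
\end{equation}
Both hold at every loop order and for any $N_c$, throughout the phase space of
section~\ref{sec:setup}. The first term of Eq.~(\ref{eq:master}) is the
W$\gamma$+jet amplitude~(\ref{eq:dict}) at the mapped point, with
$\cA_0=0$. The next two are single-boson currents contracted with explicit
tree-level vectors. The remainder is smaller than the leading power by a factor
$\lambda$.

To derive Eq.~(\ref{eq:master}), we insert Eq.~(\ref{eq:split}) in the first
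term of Eq.~(\ref{eq:M}) and apply the Ward identities~(\ref{eq:ward}), first
for $k_2$ and then for $k_1$:
\begin{align}
j_1\cdot T_\tau\cdot j_2
&=j_1\cdot T_\tau\cdot\jh+\tau c_2\,J\cdot j_1\nonumber\\
&=j_\perp\cdot T_\tau\cdot\jh-2\delta\,c_1\,p_a\cdot T_\tau\cdot\jh
+\tau\,J\cdot(c_2\,j_1-c_1\,\jh)\,.
\label{eq:step1}
\end{align}
At the mapped point, the Ward identity for $k_2$ and the
definition~(\ref{eq:A}) give
\begin{equation}
j_\perp\cdot\tilde T_\tau\cdot\jh
=j_\perp\cdot\tilde T_\tau\cdot j_2-\tau c_2\,\tilde J\cdot j_\perp
=\tilde\cA_\tau(j_\perp,j_2)
-\tau\,\tilde J\cdot\left[\frac{\tilde\Gamma(j_\perp,j_2)}{2\tilde k_1\cdot k_2}
+c_2\,j_\perp\right].
\label{eq:step2}
\end{equation}
Adding and subtracting this expression in Eq.~(\ref{eq:step1}) yields
Eq.~(\ref{eq:master}), with
\begin{equation}
\cR=j_\perp\cdot(T_\tau-\tilde T_\tau)\cdot\jh
-2\delta\,c_1\,p_a\cdot T_\tau\cdot\jh\,.
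\label{eq:R}
\end{equation}
No approximation has been made. It matters that $\jh$ appears here in place of
$j_2$. With $j_2$, the last term would contain
$-2\delta\,\tau c_1c_2\,J\cdot p_a$, which is of leading power when both bosons
are hard and longitudinal.

We now derive Eq.~(\ref{eq:bound}). Since $W_1$ is energetic, its vertex lies
either in the hard subgraph or in a subgraph collinear to $k_1$. We treat the two
classes of regions in turn.

Suppose that the vertex lies in the hard subgraph. Such a region is at most of
leading power, and no component of the index $\mu$ is enhanced. Thus
\begin{equation}
|j_\perp\cdot T_\tau\cdot\jh|\lesssim\frac{M^2}{\kappa}\,,\qquad
|p_a\cdot T_\tau\cdot\jh|\lesssim\frac{QM}{\kappa}\,.
\label{eq:classI}
\end{equation}
The map shifts the momenta entering the hard subgraph by
$\delta p_a=\order{\lambda^2Q}$, which changes it at relative order $\lambda^2$.
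The soft and collinear subgraphs feel the map through the rescaling of $p_a$. By
the first three rows of Table~\ref{tab:map}, their external invariants change at
relative order $\lambda^2$, however small those invariants are. The momentum
fraction that the subgraph collinear to $p_a$ delivers to the hard scattering is
at least $z_1$, so by Eq.~(\ref{eq:delta}) it too changes at relative order
$\lambda^2$. The first term of Eq.~(\ref{eq:R}) is therefore
$\lesssim\lambda^2M^2/\kappa$. The second is
$\lesssim\lambda^2QM/\kappa=\lambda M^2/\kappa$.

Suppose instead that the vertex lies in a subgraph collinear to $k_1$, with
virtuality $m^2\ll Q^2$. By Eq.~(\ref{eq:iso}), no external parton is collinear
to $k_1$. The open quark line passes through the vertex, so it must both enter
and leave this subgraph. Either two quark lines connect the subgraph to the hard
one, or a soft quark is attached to it. The soft quark may be the external
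parton $c$. In either case the region is suppressed by $m/Q$, whether or not
$W_2$ is attached to the same subgraph. Contracting the vertex with $p_a$ in
place of a transverse vector selects the large component of the collinear
momenta, which gains at most one factor $Q/m$. Hence
\begin{equation}
|j_\perp\cdot T_\tau\cdot\jh|\lesssim\frac{m}{Q}\,\frac{M^2}{\kappa}\,,\qquad
|p_a\cdot T_\tau\cdot\jh|\lesssim\frac{QM}{\kappa}\,,
\label{eq:classII}
\end{equation}
and the first bound also holds for $\tilde T_\tau$.

The second term of Eq.~(\ref{eq:R}) is again $\lesssim\lambda M^2/\kappa$. For
the first term there are two cases. If $m$ is of order $M$ or smaller, the
contributions to $T_\tau$ and to $\tilde T_\tau$ are each
$\lesssim\lambda M^2/\kappa$, and no cancellation between them is needed. This
case includes two hard collinear bosons with $s_{12}\sim M^2$, where the map
changes $s_{12}$ substantially. If $m\gg M$, the collinear subgraph can be
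expanded in the shift $\delta p_a$, which changes its virtualities by
$\order{M^2}$. The difference is then
\begin{equation}
\lesssim\frac{M^2}{m^2}\,\frac{m}{Q}\,\frac{M^2}{\kappa}
\le\lambda\,\frac{M^2}{\kappa}\,.
\end{equation}
This exhausts the regions and establishes Eq.~(\ref{eq:bound}) for each
coefficient of the expansion in the dimensional regulator. The infrared
subtraction factors at the two points differ by terms proportional to
$\ln(1-\delta)=\order{\lambda^2}$. The estimate therefore carries over to the
finite remainders.

The simplest collinear loop illustrates Eq.~(\ref{eq:classII}). For a quark pair
that leaves a pointlike hard subgraph and annihilates into $W_1$, one finds in
$d=4-2\epsilon$ dimensions
\begin{equation}
\int\!\frac{d^dl}{i\pi^{d/2}}\,
\frac{\sla l\,\gamma^\mu\,(\sla l-\sla k_1)}{l^2\,(l-k_1)^2}
=2\,\big(k_1^2\gamma^\mu-k_1^\mu\sla k_1\big)\,\Gamma(\epsilon)
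\int_0^1\!du\;u(1-u)\,\big[-u(1-u)k_1^2\big]^{-\epsilon}\,.
\end{equation}
Contraction with $j_\perp$ leaves a factor $k_1^2$. Contraction with $p_a$ leaves
a logarithm of $k_1^2$ with no power suppression, but in Eq.~(\ref{eq:R}) that
term is multiplied by $\delta$.

We next check Eq.~(\ref{eq:master}) in four limits, omitting $\cE_{\rm sr}$. For
two hard, well separated transverse bosons we have $c_1=c_2=0$ and
$\chi\to\tau/s_{12}$. The two current terms cancel and
$\cM\to\tilde\cA_\tau$, which is the amplitude of the unbroken gauge theory.

For two hard collinear bosons, the pole of $\tilde\cA_\tau$ in
$\tilde k_1\cdot k_2$ is removed exactly by the second term. The enhanced part is
supplied by the third term. It describes $\gamma^*/Z^*\to W^+W^-$ with the
physical masses of all three bosons, as it must when $s_{12}\sim m_W^2$.

For longitudinal bosons we set $r=j_1-c_1k_1$. Equation~(\ref{eq:wardG}) turns
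the last bracket of Eq.~(\ref{eq:master}) into
\begin{align}
\chi\,\Gamma(j_1,j_2)+\tau(c_2j_1-c_1\jh)\doteq{}&
c_1\big[\chi(s_{12}-k_2^2)-\tau\big]j_2
-c_2\big[\chi(s_{12}-k_1^2)-\tau\big]r\nonumber\\
&-\chi\,c_1c_2\,k_1^2\,k_2+\chi\,\Gamma(r,\jh)\,.
\end{align}
Both square brackets are $\order{M^2/s_{12}}$, so the terms that grow with energy
have cancelled. Now replace the lepton currents by unit longitudinal polarization
vectors of hard, well separated, on-shell bosons. Then $j_\perp=0$,
$c_i\to1/m_W$, and $r$ and $\jh$ are $\order{\lambda}$. Using
$m_W=m_Z\cos\theta_W$, $g'=g\tan\theta_W$ and $Y=e_q-I_3$, we obtain
\begin{equation}
\frac{g^2}{2}\,\cM\to
\frac{g^2}{2}\,\frac{\chi\,(s_{12}-2m_W^2)-\tau}{m_W^2}\,J\cdot k_2
\to\frac{\eta}{2}\,\big(g^2I_3+g'^2Y\big)\,\frac{J\cdot(k_1-k_2)}{s_{12}}\,.
\end{equation}
This is the amplitude for a pair of charged Goldstone bosons, with the correct
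isospin and hypercharge couplings, at every order in $\as$.

For a soft $W_2$ and a transverse $W_1$, let $p$ be the momentum at the end of
the quark line next to $W_2$. The eikonal limit gives
$j_\perp\cdot\tilde T_\tau\cdot j_2\to
\tau\,(J\cdot j_1)\,p\cdot j_2/p\cdot k_2$.
The terms proportional to $c_2$ cancel, and
\begin{equation}
\cM\to\tau\,(J\cdot j_1)
\left[\frac{p\cdot j_2}{p\cdot k_2}-\frac{k_1\cdot j_2}{k_1\cdot k_2}\right].
\end{equation}
This is W+jet production times a conserved dipole current. Integrating its square
over $k_2$ produces the double logarithm responsible for the giant
K-factors~\cite{Baglio,MatrixEW}.

We turn to cross sections. The two-loop five-point amplitude enters at order
$\as^3$ only in events with exactly one final-state parton. The transverse
momenta of the two decay products of a boson add up to at most $m_{T,i}\le Q+M$,
and $p_{T,c}\le2Q$. For such events,
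\begin{equation}
p_{T,\ell,\max}\le Q+M\,,\qquad E_{T,\rm miss}\le2(Q+M)\,,\qquad
H_T\le4Q+2M\,,
\end{equation}
where $H_T$ is the scalar sum of the jet and lepton transverse momenta and
$E_{T,\rm miss}$. A large value of any of these three observables thus forces $Q$
to be large wherever the two-loop amplitude is needed. Events with two hard jets
and two soft bosons, which are important for $H_T$, involve only tree and
one-loop amplitudes at this order.

We split the distribution in such an observable $X$ according to the presence of
a jet above $p_T^{\rm cut}$,
\begin{equation}
\frac{d\sigma}{dX}=\frac{d\sigma_{\ge1j}}{dX}+\frac{d\sigma_{0j}}{dX}\,.
\label{eq:bins}
\end{equation}
The $\as^3$ term of the first part is the NNLO correction to WW+jet. We keep all
of its ingredients exact, including the infrared poles, except for the two-loop
finite remainder. For that we use Eq.~(\ref{eq:master}) without $\cR$.

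By Eq.~(\ref{eq:bound}), the neglected interference with the tree amplitude is
$\lesssim\lambda M^4/\kappa^2$. Near a soft or collinear configuration, the
phase-space measure of the emitted particle scales as $d\kappa^2\,dE/E$, with
$\kappa$ and $E$ between $\order{M}$ and $\order{Q}$. The integral therefore adds
only logarithms. Since the LO cross section falls with the same power of $Q$ as
the one-jet cross section, we arrive at
\begin{equation}
\frac{d\sigma_{\ge1j}^{\rm NNLO}}{dX}-\frac{d\sigma_{\ge1j}^{\rm approx}}{dX}
=\order{\as^3\,\lambda\ln^n\!\lambda\;\frac{d\sigma^{\rm LO}}{dX}}
+\Delta_{\rm np}\,,
\label{eq:onejet}
\end{equation}
where now $\lambda\sim m_W/X$ and $n$ is a fixed integer.

The term $\Delta_{\rm np}$ collects the parts of the two-loop finite remainder
that lie outside the planar approximation of Ref.~\cite{Badger}. They are of two
kinds. The first are the subleading-colour terms, which Eq.~(\ref{eq:master})
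will supply once $\cA_\pm$ are known in full colour. The second are the two-loop
diagrams with electroweak bosons on a closed quark loop, which we have not
treated. Neither kind is suppressed by $\lambda$, and we have no estimate of the
size of the second. For orientation, $m_W/Q$ is 0.16 at $Q=500$~GeV and 0.08 at
1~TeV, while $1/N_c^2\simeq0.11$. These parameters apply to the two-loop finite
remainder alone.

Equation~(\ref{eq:onejet}) also determines the $\as^3$ term of the jet-veto
efficiency $1-d\sigma_{\ge1j}/d\sigma$ to the corresponding accuracy. The
numerator starts at order $\as$, so the denominator is needed only through NNLO.

In the second part of Eq.~(\ref{eq:bins}) both bosons are hard and isolated. At
leading power in $p_T^{\rm cut}/Q$, its $\as^3$ term is a polynomial in
$\ln(Q/p_T^{\rm cut})$. All coefficients except the constant are fixed by
N$^3$LL resummation for colour-singlet production~\cite{CENS,Abreu}. This step
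assumes that jets are vetoed at all rapidities, and that the lepton cuts are
insensitive at leading power to a recoil of order $p_T^{\rm cut}$. Cuts on lepton
transverse momenta and rapidities qualify, whereas a cut on projected missing
energy needs a separate treatment. Adding the two parts gives
\begin{equation}
\frac{d\sigma^{\rm N^3LO}}{dX}-\frac{d\sigma^{\rm approx}}{dX}
=\as^3\,\frac{d\sigma^{\rm LO}}{dX}
\Big[C(X)+\order{\lambda\ln^n\!\lambda}\Big]+\Delta_{\rm np}\,.
\label{eq:n3lo}
\end{equation}
The unknown coefficient $C(X)$ comes from the three-loop constants of the
zero-jet cross section. It belongs to Born kinematics and carries no giant
K-factor. Apart from $\Delta_{\rm np}$, Eq.~(\ref{eq:n3lo}) is the accuracy
statement of Ref.~\cite{CRS} raised by one power of $\as$, and hence one order
beyond the exact NNLO calculations.

%-----------------------------------------------------------------------------
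\section{Conclusions}
\label{sec:concl}

We have shown that the two-loop amplitudes for WW+jet at high transverse momentum
do not require five-point integrals with two masses. The harder boson is
separated in angle from all three partons, so its mass can be removed from the
QCD loops. Ward identities retain the longitudinal modes, and the mass of the
other boson is kept exactly. The outcome, Eq.~(\ref{eq:master}), expresses the
open-line amplitude through those for W$\gamma$+jet and for a single boson plus
jet. The identity is exact. Its remainder is shown by infrared power counting to
be of relative order $m_W/p_T$, up to logarithms, including in the regions that
generate the giant K-factors.

The published two-loop results of Ref.~\cite{Badger} thus give the planar
two-loop WW+jet amplitudes at leading power. In that approximation, this provides
the missing ingredient for WW+jet at NNLO and for the jet-veto efficiency at
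order $\as^3$ at high transverse momentum. It also determines the N$^3$LO tails
of $p_{T,\ell,\max}$, $E_{T,\rm miss}$ and $H_T$ up to a term that is not
enhanced. Equations~(\ref{eq:step1})--(\ref{eq:R}) hold for each ordering
separately, so they apply equally to the open-line amplitudes for WZ+jet and
ZZ+jet.

This is not a complete N$^3$LO calculation. The non-planar two-loop terms and the
three-loop constant remain to be computed, and the approximation does not apply
to the bulk of the cross section at $p_T\sim m_W$. We have also made no numerical
evaluation, so the size of the new corrections is still to be determined. Because
Eq.~(\ref{eq:master}) holds at every order, an implementation can measure the
power corrections at tree level and at one loop, where the exact amplitudes are
available.

%-----------------------------------------------------------------------------
\end{document}
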